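\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\title{Binary Linear Codes Correcting Nearly a $1/2$ Fraction of\\ Insertions and Deletions Have at Most Four Codewords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many adversarial insertions and deletions (insdel errors) a binary linear code can correct. Cheng, Jin, Li, Wei, and Zheng conjectured that, for some absolute constant $\alpha>0$, every subspace of $\F_2^n$ of dimension at least $3$ contains two distinct strings with a common subsequence of length at least $(1/2+\alpha)n$. They proved this with $\alpha$ replaced by $\Omega(1/\log n)$. A theorem of Guruswami, He, and Li gives a constant $\alpha$ once the dimension is polylogarithmic in $n$.

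We prove the conjecture. Thus a binary linear code that corrects a $1/2-\alpha$ fraction of insdel errors has at most four codewords, and four is best possible. Without linearity no constant bound holds. The proof is elementary and self-contained, and uses only three strings $x$, $y$ and $x+y$.
\end{abstract}

\section{Introduction}

A code of length $n$ corrects $t$ insertions and deletions exactly when every two distinct codewords have a longest common subsequence (LCS) of length less than $n-t$ \cite{Lev66}. Among any three binary strings, two share a majority bit and so have an LCS of length at least $n/2$. Hence a binary code that corrects a $1/2$ fraction of errors has at most two codewords. A basic question is how large a code can be when the fraction is slightly below $1/2$.

For general codes, the size can then be unbounded. Bukh and Ma \cite{BM14} constructed, for every fixed $r$, a set of $r+4$ binary strings whose pairwise LCS is at most $n/2+O(n^{1-1/r})$. Their strings oscillate at very different frequencies. Building on this idea, Bukh, Guruswami, and H{\aa}stad \cite{BGH17} obtained codes of positive rate for every error fraction below $\sqrt2-1$. In the other direction, Guruswami, He, and Li \cite{GHL22} showed that, for an absolute constant $\alpha>0$, a code correcting a $1/2-\alpha$ fraction of errors has at most $2^{(\log n)^{O(1)}}$ codewords. A recent preprint \cite{Z26} addresses the zero-rate threshold itself, that is, the corresponding question for codes of size $2^{\Omega(n)}$.

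Linearity is known to be a real restriction for insdel errors. Cheng, Guruswami, Haeupler, and Li \cite{CGHL21} proved that a linear code correcting a $\delta$ fraction of errors has rate at most $(1-\delta)/2+o(1)$. For the binary field their half-Plotkin bound improves this to $(1-2\delta)/2+o(1)$. Constructions of linear insdel codes are given in \cite{CGHL21,CST22,CJLWZ23,GCY25,VHT26}, among other works.

Cheng, Jin, Li, Wei, and Zheng \cite[Conjecture 1]{CJLWZ23} conjectured that near $\delta=1/2$ the restriction is as strong as it could be: dimension $3$ should already force two codewords with an LCS of length $(1/2+\alpha)n$. They proved the bound $(1/2+\Omega(1/\log n))n$. The method of \cite{GHL22} does not apply here. It uses the pigeonhole principle to find two codewords with the same oscillation statistics, and this needs a number of codewords that grows with $n$.

\subsection{Our Results}

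Our main result is that the conjecture is true.

\begin{theorem}\label{thm:main}
Let $\alpha=2^{-380}$. For every $n$, every linear subspace $\C\subseteq\F_2^n$ of dimension at least $3$ contains distinct strings $x,y$ with $\lcs(x,y)>(1/2+\alpha)n$.
\end{theorem}

\begin{corollary}
A binary linear code of length $n$ that corrects at least $(1/2-\alpha)n$ insdel errors has at most four codewords.
\end{corollary}

The dimension cannot be lowered. For even $n$, the subspace $\{0^n,\,1^{n/2}0^{n/2},\,0^{n/2}1^{n/2},\,1^n\}$ has pairwise LCS at most $n/2$. Linearity cannot be dropped, by the construction of Bukh and Ma. For linear codes, the best previous bound on the dimension was the polylogarithmic one that follows from \cite{GHL22}.

We deduce Theorem~\ref{thm:main} from a statement about three strings. Write $\wt$ for Hamming weight. If $x+y+z=0$, then $x$ and $y$ agree in $n-\wt(z)$ positions, and these positions form a common subsequence. We show that the three bounds obtained in this way cannot all be nearly tight.

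\begin{theorem}\label{thm:three}
Let $x,y,z\in\F_2^n$ satisfy $x+y+z=0$, and suppose that each has weight at least $(1/2-2^{-375})n$. Then
\[
\lcs(x,y)+\lcs(x,z)+\lcs(y,z)>3n-\wt(x)-\wt(y)-\wt(z)+2^{-375}n .
\]
\end{theorem}

Our constant is very small, and we have not tried to optimize it. In particular, Theorem~\ref{thm:main} gives no new bound for codes of positive rate. Its content is that a constant advantage over $n/2$ appears at the smallest possible dimension.

\subsection{Overview of the Techniques}

Write the three strings over $\{+1,-1\}$. For an interval $I$, let the \emph{surplus} $g(I)$ be twice the amount by which the three LCS lengths on $I$ exceed the numbers of agreeing positions. Let the \emph{bias} $h(I)$ be the largest of the three sums of symbols on $I$. The surplus is superadditive. So it would be enough to find disjoint intervals that cover a constant fraction of the positions and each have surplus proportional to their length.

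\subparagraph{Bias grows slowly.}
Cutting an interval in two raises the total bias by at most $2g(I)$. The total bias starts near $0$ and equals $n$ after $\log n$ rounds of halving. This already gives $g=\Omega(n/\log n)$, the bound of \cite{CJLWZ23}. The difficulty is that the bias may grow a little at every scale, and the gains from different scales compete for the same symbols.

\subparagraph{Gaining from a shift.}
Consider an interval on which a small bias has just appeared and two of the strings have negative sums. We can gain there by shifting one string against another, so that the excess symbols of each face balanced parts of the other. To make this precise, we contract nearby opposite symbols into wildcards, in a way that never increases the LCS. However, creating a shift and undoing it by discarding symbols costs more than we gain.

\subparagraph{Shifts are free in one direction.}
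Take a very well balanced interval and halve it repeatedly until a little bias appears. If the bias appears in the left half, then we can increase the shift there at almost no cost. If it appears in the right half, we can decrease the shift instead. Linearity is used again here: the bias appears in all three strings at the same scale and in the same half. Repeating this step shows that every long, nearly balanced interval of small surplus lets us create a large shift for free, or lets us undo one for free.

\subparagraph{Counting.}
Label consecutive intervals by which of the two options they offer. If creating is followed by undoing, we obtain a large surplus. So, in the absence of surplus, the labels change at most once. A negative interval also yields surplus unless it lies at the change or at an end of the sequence. Thus there are at most four negative intervals in the whole sequence, however long it is. A stopping time argument adds this bound over all scales with no loss of $\log n$. It shows that negative intervals are too rare to cancel the positive ones, a contradiction.

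\medskip
Several ingredients have precedents. Matching a biased interval against a longer balanced one, and averaging over shifts, are both used in \cite{GHL22}. The reduction to three nearly balanced strings, and a different way of bracketing symbols, appear in \cite{CJLWZ23}. The stopping time and covering arguments are of Calder\'on--Zygmund and Vitali type \cite{Ste70}. The main new steps are in Section~\ref{sec:local}.

\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:prelim} fixes notation and proves the basic inequalities for bias and surplus. Section~\ref{sec:match} shows how to match two nearly balanced strings. Section~\ref{sec:local} bounds the number of negative intervals at one scale. Section~\ref{sec:global} proves the main theorems, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} Logarithms are to base $2$. Positions are numbered from $0$, and $[s,t)$ denotes the interval $\{s,\dots,t-1\}$. For a string $u$ and an interval $I$, the substring on $I$ is $u[I]$, and we write $u[s,t)$ when $I=[s,t)$. For a string $u$ over $\{+1,-1\}$:
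\begin{enumerate}
\item $S(u)$ is the sum of the symbols of $u$.
\item If $\ell$ divides $|u|$, cut $u$ into consecutive blocks of length $\ell$. Then $V_\ell(u)$ is the sum of $|S(B)|$ over these blocks $B$.
\end{enumerate}
We use without comment that $\lcs(uu',vv')\ge\lcs(u,v)+\lcs(u',v')$. Matching only $+1$'s, or only $-1$'s, gives
\begin{equation}\label{eq:count}
2\,\lcs(u,v)\ge\min\{|u|+\sigma S(u),\ |v|+\sigma S(v)\}\qquad\text{for }\sigma=\pm1 .
\end{equation}

Fix strings $x_1,x_2,x_3\in\{+1,-1\}^n$ whose coordinatewise product is the all-$(+1)$ string. Put $S_k(I)=S(x_k[I])$. If $\{i,j,k\}=\{1,2,3\}$, then $x_i$ and $x_j$ agree in $(|I|+S_k(I))/2$ positions of $I$.

\begin{definition}
Let $s_1(I)\ge s_2(I)\ge s_3(I)$ be the numbers $S_k(I)$ in sorted order. The \emph{bias} of $I$ is $h(I)=s_1(I)$. The \emph{surplus} of $I$ is
\[
g(I)=\sum_{k=1}^3\Big(2\,\lcs(x_i[I],x_j[I])-|I|-S_k(I)\Big),
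\]
where $\{i,j\}=\{1,2,3\}\setminus\{k\}$ in the $k$-th term.
\end{definition}

Each of the three terms is nonnegative and superadditive under concatenation. Hence the surpluses of disjoint subintervals of $I$ add up to at most $g(I)$.

\begin{lemma}\label{lem:basic}
For every interval $I$ the following hold.
\begin{enumerate}
\item[(a)] $s_2(I)-s_3(I)\le g(I)$ and $s_1(I)+s_3(I)\ge-g(I)$. In particular, $h(I)\ge-g(I)/2$, and $|S_k(I)|\le h(I)+g(I)$ for all $k$.
\item[(b)] If $I$ is cut into intervals $I'$ and $I''$, then $h(I)\le h(I')+h(I'')\le h(I)+2g(I)$.
\item[(c)] $|S_k(I')|\le h(I)+5g(I)$ for all $k$ and all intervals $I'\subseteq I$.
\item[(d)] If $\{i,j,k\}=\{1,2,3\}$, then $h(I)\le4|S_i(I)|-S_i(I)+S_j(I)+S_k(I)+2g(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:count}, whenever $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:cone}
g(I)\ge\min\{S_i(I),S_j(I)\}-S_k(I),\qquad g(I)\ge-\max\{S_i(I),S_j(I)\}-S_k(I).
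\end{equation}
Choosing $k$ with $S_k(I)=s_3(I)$ gives (a).

The first inequality in (b) is clear. For the second, let $i$ and $j$ attain the largest sum on $I'$ and on $I''$, respectively. If $i=j$, then $h(I)=h(I')+h(I'')$. Otherwise let $k$ be the third index, and put $d'=h(I')-s_3(I')$ and $d''=h(I'')-s_3(I'')$. By (a),
\[
S_i(I')-S_k(I')\ge d'-g(I'),\qquad S_i(I'')-S_k(I'')\ge-g(I'').
\]
So $S_i(I)-S_k(I)\ge d'-g(I)$, and likewise $S_j(I)-S_k(I)\ge d''-g(I)$. Now \eqref{eq:cone} gives $\min\{d',d''\}\le2g(I)$. By symmetry assume $d''\le2g(I)$. Then
\[
h(I)\ge S_i(I)\ge h(I')+s_3(I'')\ge h(I')+h(I'')-2g(I).
\]

For (c), cut $I$ into $I_1,I',I_2$, where $I_1$ and $I_2$ may be empty. By (b), the three biases add up to at most $h(I)+4g(I)$. By (a),
\[
|S_k(I')|\le h(I')+g(I')\le h(I)+4g(I)+\tfrac12g(I_1)+\tfrac12g(I_2)+g(I')\le h(I)+5g(I).
\]

For (d), omit $I$ from the notation. If $S_i=h$, then $4|S_i|-S_i\ge3h$ and $S_j+S_k\ge2s_3\ge-2h-2g$. Otherwise we may assume $S_j=h$, and then $S_k-S_i\ge-g$.
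\end{proof}

If $|I|$ and $\ell\le|I|$ are powers of two, cut $I$ into blocks of length $\ell$, and let $H_\ell(I)$ be the sum of their biases.

\begin{lemma}\label{lem:H}
Let $|I|$ and $\ell\le|I|$ be powers of two, and let $i\in\{1,2,3\}$.
\begin{enumerate}
\item[(a)] $H_1(I)=|I|$, and $H_\ell(I)\le H_{\ell/2}(I)\le H_\ell(I)+2g(I)$ if $\ell\ge2$.
\item[(b)] $V_\ell(x_i[I])\le H_\ell(I)+g(I)$.
\item[(c)] $H_\ell(I)\le4V_\ell(x_i[I])+3\max_k|S_k(I)|+2g(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each position the three symbols have product $+1$, so one of them is $+1$. Hence $H_1(I)=|I|$. The other claims follow by summing parts (b), (a) and (d) of Lemma~\ref{lem:basic} over the blocks.
\end{proof}

\section{Matching Two Nearly Balanced Strings}\label{sec:match}

This section concerns two arbitrary strings. We abbreviate $\pm1$ to $\pm$ and add a wildcard symbol $*$. For strings over $\{+,-,*\}$, let $\lcs$ be the largest size of a monotone matching in which no $+$ is matched to a $-$.

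A \emph{$j$-bracket} is a substring of the form ${+}\,{*}^j\,{-}$ or ${-}\,{*}^j\,{+}$, where $j\ge0$. To \emph{contract} it is to replace it by $*^{j+1}$.

\begin{lemma}\label{lem:contract}
Suppose that $Y$ has no $i$-bracket with $i<j$. If $X'$ is obtained from $X$ by contracting a $j$-bracket, then $\lcs(X',Y)\le\lcs(X,Y)$.
\end{lemma}

\begin{proof}
By symmetry let the bracket be ${+}\,{*}^j\,{-}$. Take an optimal matching of $X'$ and $Y$. If it uses at most $j$ of the $j+1$ new wildcards, use the $j$ old wildcards in their place.

Otherwise the new wildcards are matched to positions $t_0<\dots<t_j$ of $Y$. If $Y[t_0]\ne-$, match these positions to ${+}\,{*}^j$. If $Y[t_j]\ne+$, match them to ${*}^j\,{-}$.

In the remaining case $Y[t_0]=-$ and $Y[t_j]=+$, so $j\ge1$. The part of $Y$ from $t_0$ to $t_j$ contains a bracket, and hence at least $j$ wildcards. Match the first wildcard of ${+}\,{*}^j\,{-}$ to $Y[t_0]$, and match the $j$ symbols after it to these wildcards of $Y$. In each case we get a matching of $X$ and $Y$ of the same size.
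\end{proof}

\begin{definition}
Let $u$ be a string over $\{+,-\}$ and let $T\ge1$ be an integer. The \emph{$T$-reduction} of $u$ is computed in rounds $j=0,\dots,T-1$. In round $j$ we contract the leftmost $j$-bracket until none is left. A symbol of $u$ that is never contracted is \emph{loose}. We write $e_u(I)$ for the number of loose symbols in the interval $I$, and $e_u$ for their total number.
\end{definition}

Contracting a $j$-bracket creates no $i$-bracket with $i\le j$. So during round $j$ there is no $i$-bracket with $i<j$, and at the end there is none with $i<T$.

A $j$-bracket stands for a substring of $u$ of length $2j+2$ and sum $0$. Any two such substrings that are contracted are nested or disjoint. Call the maximal ones \emph{pieces}. Thus $u$ is a concatenation of loose symbols and pieces. Each piece has sum $0$ and length at most $2T$, and it turns into half as many wildcards.

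\begin{lemma}\label{lem:loose}
For the $T$-reduction of $u$ the following hold.
\begin{enumerate}
\item[(a)] $e_u(I)\ge|S(u[I])|-2T$ for every interval $I$.
\item[(b)] $e_u\le V_b(u)+b|u|/(2T)$ for every $b$ dividing $|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most two pieces meet $I$ without being contained in it. Every substring of a piece has sum at most $T$ in absolute value. This gives (a).

For (b), split the sequence of loose symbols into maximal groups of equal sign. Two consecutive groups are separated by at least $T$ wildcards, and so by at least $2T$ symbols of $u$. Hence there are at most $|u|/(2T)$ gaps between groups. Cut $u$ once in each gap, at an end of a piece. The absolute values of the sums of the resulting parts add up to exactly $e_u$.

Now move each cut to the nearest multiple of $b$. Each move changes this total by at most $b$. Afterwards the total is at most $V_b(u)$, by the triangle inequality.
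\end{proof}

The next lemma says that loose symbols count twice, apart from a number $c(s,t)$ of collisions. When loose symbols are rare, collisions are negligible for a typical shift.

\begin{lemma}\label{lem:align}
Take the $T$-reductions of two strings $u$ and $v$. There are numbers $c(s,t)\ge0$, for $0\le s\le|u|$ and $0\le t\le|v|$, with the following properties.
\begin{enumerate}
\item[(a)] For all intervals $I=[s,s')$ of $u$ and $J=[t,t')$ of $v$,
\[
2\,\lcs(u[I],v[J])\ge\min\{|I|+e_u(I),\ |J|+e_v(J)\}-2c(s,t)-6T .
\]
\item[(b)] $\sum_tc(s,t)\le2e_ue_v$ for each $s$, and $\sum_sc(s,t)\le2e_ue_v$ for each $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the reduced strings. Put $\tau_u(s)=(s+e_u([0,s)))/2$, and define $\tau_v$ in the same way. If a cut just before position $s$ splits no piece, then $\tau_u(s)$ is the number of symbols of $X$ that come from $u[0,s)$.

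Let $c(s,t)$ be the number of pairs $(i,i')$ such that
\[
X[i]\ne*,\qquad Y[i']\ne*,\qquad i-\lceil\tau_u(s)\rceil=i'-\lceil\tau_v(t)\rceil .
\]
The functions $\tau_u$ and $\tau_v$ increase by at least $1/2$ at each step, so their ceilings take each value at most twice. This gives (b).

For (a), we may assume $|I|,|J|\ge2T$, since otherwise the right side is negative. Shrink $I$ to $[\bar s,\bar s')$ by dropping the at most two incomplete pieces at its ends. Then
\[
\tau_u(\bar s)\le\tau_u(s)+T,\qquad\tau_u(\bar s')\ge\tau_u(s')-T .
\]
Let $\bar X=X[\tau_u(\bar s),\tau_u(\bar s'))$ be the part of $X$ that comes from $u[\bar s,\bar s')$. Define $\bar Y$ from $J$ in the same way.

Carry out the contractions inside these two substrings round by round, finishing round $j$ in both before starting round $j+1$. Lemma~\ref{lem:contract} applies to each contraction. Therefore $\lcs(u[I],v[J])\ge\lcs(\bar X,\bar Y)$.

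Starting from position $\lceil\tau_u(s)\rceil+T$ of $X$, the substring $\bar X$ has at least $(|I|+e_u(I))/2-2T-1$ symbols. The analogous statement holds for $\bar Y$. Pair these symbols in order, and discard every pair that contains no wildcard. At most $c(s,t)$ pairs are discarded. Since $4T+2\le6T$, this proves (a).
\end{proof}

\section{Negative Intervals at a Single Scale}\label{sec:local}

We return to the strings $x_1,x_2,x_3$. Put $\eta=2^{-230}$. Throughout this section $w$ is a power of two, $\lambda=\eta w$, and
\[
G=2^{-120}\lambda,\quad \xi=2^{-100}\lambda,\quad \mu=2^{-50}\lambda,\quad D=2^{31}\lambda,\quad R=4D,\quad N=2^{84}.
\]
Note that $G=2^{-350}w$ and $N\mu/8=D$. When we name the three strings $x,y,z$ in some order, we write $S_x,S_y,S_z$ for their sums. Our goal is the following bound, which does not depend on $m$.

\begin{proposition}\label{prop:four}
Let $W_1,\dots,W_m$ be consecutive intervals of length $w$. Suppose that $h(W_i)\le2^{10}\lambda$ for all $i$, and that every union of at most three consecutive $W_i$ has surplus at most $G$. Then $s_3(W_i)\le-\lambda/4$ for at most four indices $i$.
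\end{proposition}

We assume these hypotheses for the rest of the section. By Lemma~\ref{lem:H}(a),
\[
w=H_1(W_1)\le2^{10}\lambda+2G\log w ,
\]
so $\log w\ge2^{348}$. In particular, all the parameters above are integers.

\subsection{Creating or undoing a shift}

\begin{definition}
An interval $C=[p,q)$ contained in some $W_i$ is \emph{clean} if $|C|=2NR$ and $h(C)\le\xi$. A clean interval is \emph{right-slack} if every ordered pair $(x,y)$ of the three strings satisfies
\[
2\,\lcs\big(x[p,q-D),\,y[p,q)\big)\ge|C|-\lambda/8 .
\]
It is \emph{left-slack} if the same holds with $x[p+D,q)$ in place of $x[p,q-D)$.
\end{definition}

By Lemma~\ref{lem:basic}(c), if $C$ is clean, then
\begin{equation}\label{eq:clean}
|S_k(I)|\le2\xi\qquad\text{for all $k$ and all intervals }I\subseteq C .
\end{equation}

\begin{lemma}\label{lem:clean}
Every $W_i$ contains a clean interval.
\end{lemma}

\begin{proof}
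Cut $W_i$ into $2^{112}$ blocks of length $2NR=2^{118}\lambda$. By Lemma~\ref{lem:H}(a), their biases add up to at most $2^{10}\lambda+224G\le2^{11}\lambda$. So some block has bias at most $2^{-101}\lambda\le\xi$.
\end{proof}

\begin{lemma}\label{lem:slack}
Every clean interval is right-slack or left-slack.
\end{lemma}

\begin{proof}
Let $C=[p,q)$ be clean, and cut it into $2N$ blocks of length $R$.

\begin{claim}\label{clm:half}
For each block $Q$ there are a half $Q'$ of $Q$ and an integer $T$ with $1\le T\le\xi/6$ such that the following holds. For every $k$, the $T$-reduction of $x_k[Q]$ has at most $3\mu$ loose symbols, and at least $\mu/8$ of them lie in $Q'$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $r\le R/2$ be the largest power of two such that some half $Q'$ of $Q$ has $H_r(Q')\ge\mu$. It exists because $H_1(Q')=R/2$. By \eqref{eq:clean}, each half has bias at most $2\xi<\mu$, so $r<R/2$. By the maximality of $r$ and Lemma~\ref{lem:H}(a), both halves have $H_r\le\mu+2G$. The same lemma gives
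\[
\mu\le2\xi+2G\log\frac{R}{2r}\qquad\text{and}\qquad\frac R2\le\mu+2G+2G\log r .
\]
The first inequality implies $r\le\xi$, and the second implies $r\ge2^{180}$. Put $T=2^{-90}r$ and $b=2^{-180}r$.

By Lemma~\ref{lem:loose}(b) and Lemma~\ref{lem:H}(a),(b), the number of loose symbols of $x_k[Q]$ is at most
\[
H_b(Q)+G+\frac{bR}{2T}\le2(\mu+2G)+361G+\frac{\mu}{256}\le3\mu .
\]
On the other hand, Lemma~\ref{lem:H}(c) and \eqref{eq:clean} give
\[
V_r(x_k[Q'])\ge(\mu-6\xi-2G)/4\ge\mu/5 .
\]
Apply Lemma~\ref{lem:loose}(a) to the $R/(2r)$ blocks of length $r$ in $Q'$. The number of loose symbols in $Q'$ is at least $\mu/5-TR/r=\mu/5-\mu/128\ge\mu/8$.
\end{proof}

Either $Q'$ is the left half for at least $N$ blocks, or it is the right half for at least $N$ blocks. We show that $C$ is right-slack in the first case. Reversing all three strings then shows that $C$ is left-slack in the second.

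Let $Q_i=[p_i,p_i+R)$, for $i=1,\dots,N$, be such blocks, listed from left to right. Fix an ordered pair $(x,y)$. Let $\delta_0$ be an integer in $[0,\lambda/32)$, and put $\delta_i=\delta_0+i\mu/8$. Then $D\le\delta_N\le R/2$. Define
\[
I_i=[p_i,\ p_i+R/2),\qquad J_i=[p_i+\delta_{i-1},\ p_i+R/2+\delta_i).
\]
Both intervals lie in $Q_i$, and $|J_i|=|I_i|+\mu/8$.

Apply Lemma~\ref{lem:align} to $x[Q_i]$ and $y[Q_i]$, with the $T$ given by Claim~\ref{clm:half}. The string $x$ has at least $\mu/8$ loose symbols in $I_i$. Hence
\begin{equation}\label{eq:step}
2\,\lcs(x[I_i],y[J_i])\ge|J_i|-2c_i-\xi ,
\end{equation}
where $c_i$ is the number of collisions for the left ends of $I_i$ and $J_i$.

As $\delta_0$ varies, the left end of $I_i$ stays fixed, while that of $J_i$ takes $\lambda/32$ distinct values. By Lemma~\ref{lem:align}(b), the average of $c_i$ over $\delta_0$ is at most $2(3\mu)^2\cdot32/\lambda$. So we can fix $\delta_0$ with
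\[
2\sum_{i=1}^Nc_i\le\frac{1152\,N\mu^2}{\lambda}=1152\cdot2^{-16}\lambda\le\frac{\lambda}{32}.
\]

Remove the $I_i$ from $[p,q-\delta_N)$, and remove the $J_i$ from $[p+\delta_0,q)$. In each case $N+1$ intervals remain, some possibly empty, and corresponding intervals $I$ and $J$ have equal length. For each such pair, \eqref{eq:count} and \eqref{eq:clean} give $2\,\lcs(x[I],y[J])\ge|J|-2\xi$. Adding these bounds to \eqref{eq:step}, we get
\[
2\,\lcs\big(x[p,q-\delta_N),\,y[p+\delta_0,q)\big)\ge|C|-\delta_0-\frac{\lambda}{32}-(3N+2)\xi\ge|C|-\frac\lambda8 .
\]
The last step uses $N\xi=2^{-16}\lambda$. Since $\delta_N\ge D$, the interval $C$ is right-slack.
\end{proof}

\subsection{Two configurations that force a surplus}

\begin{lemma}\label{lem:valley}
It is impossible that $W_i$ contains a right-slack interval and $W_{i+1}$ contains a left-slack interval.
\end{lemma}

\begin{proof}
Suppose that $[p,q)\subseteq W_i$ is right-slack and $[p',q')\subseteq W_{i+1}$ is left-slack. Name the strings $x,y,z$ in any order. By Lemma~\ref{lem:basic}(b),(c), all sums on subintervals of $W_i\cup W_{i+1}$ are at most $2^{12}\lambda$ in absolute value. Using slackness for the first and third bounds, and \eqref{eq:count} for the second, we have
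\begin{align*}
2\,\lcs\big(x[p,q-D),\,y[p,q)\big)&\ge q-p-\lambda/8,\\
2\,\lcs\big(x[q-D,p'),\,y[q,p'+D)\big)&\ge p'-q+D-2^{12}\lambda,\\
2\,\lcs\big(x[p',q'),\,y[p'+D,q')\big)&\ge q'-p'-\lambda/8 .
\end{align*}
Add the three bounds and put $K=[p,q')$. Then
\[
g(K)\ge2\,\lcs(x[K],y[K])-|K|-S_z(K)\ge D-2^{13}\lambda-\lambda/4>G ,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:negative}
Suppose that $1<i<m$ and $s_3(W_i)\le-\lambda/4$. Then $W_{i-1}$ contains no right-slack interval, and $W_{i+1}$ contains no left-slack interval.
\end{lemma}

\begin{proof}
By reversal it suffices to prove the first statement. Suppose that $C=[p,q)\subseteq W_{i-1}$ is right-slack. Let $[p',q')\subseteq W_{i+1}$ be clean, as provided by Lemma~\ref{lem:clean}. Put $W=W_i$ and $Z=[q,p')$. Then $Z$ consists of three consecutive intervals $Z_1,W,Z_2$.

\emph{Choice of the pair.} Let $x$ be a string with the largest sum on $Z$. Of the other two, let $y$ be one with the smaller sum on $W$, and let $z$ be the remaining string. By Lemma~\ref{lem:basic}(a),
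\begin{equation}\label{eq:choice}
S_y(W)\le s_2(W)\le-\frac\lambda4+G,\qquad h(W)\ge\frac\lambda4-G,\qquad S_y(Z)\ge S_z(Z)-G .
\end{equation}

\emph{Loose symbols.} Let $U=W_{i-1}\cup W_i\cup W_{i+1}$, and take the $T$-reductions of $x[U]$ and $y[U]$ with $T=\xi$. Apply Lemma~\ref{lem:loose}(b) with $b=2^{-570}w$, and Lemma~\ref{lem:H}(a),(b) to each of the three intervals of length $w$. This gives
\[
e_x,\ e_y\le3\cdot2^{10}\lambda+1141G+\frac{3wb}{2\xi}\le2^{12}\lambda .
\]
Next, Lemma~\ref{lem:loose}(a) applied to $Z_1$, $W$ and $Z_2$ gives
\[
e_y(Z)\ge S_y(Z_1)-S_y(W)+S_y(Z_2)-6\xi=S_y(Z)-2S_y(W)-6\xi .
\]
Lemma~\ref{lem:loose}(a) and Lemma~\ref{lem:basic}(b) give
\begin{align*}
e_x(Z)\ge h(Z)-2\xi&\ge h(Z_1)+h(W)+h(Z_2)-4G-2\xi\\
&\ge S_y(Z)+h(W)-S_y(W)-4G-2\xi .
\end{align*}
Combining the last two bounds with \eqref{eq:choice}, we obtain
\begin{equation}\label{eq:extra}
\min\{e_x(Z),e_y(Z)\}\ge S_z(Z)+\lambda/2-7\xi .
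\end{equation}

\emph{The matching.} For an integer $\delta\in[0,D)$, put $I=[q-\delta,p')$ and $J=[q,p'+\delta)$. Both intervals lie in $U$, contain $Z$, and have length $|Z|+\delta$. By Lemma~\ref{lem:align}(b), we can choose $\delta$ so that the number of collisions for their left ends is at most $2(2^{12}\lambda)^2/D=\lambda/64$. Then Lemma~\ref{lem:align}(a) and \eqref{eq:extra} give
\[
2\,\lcs(x[I],y[J])\ge|Z|+\delta+S_z(Z)+\lambda/2-\lambda/32-13\xi .
\]
Since $C$ is right-slack and $\delta<D$, we also have
\[
2\,\lcs\big(x[p,q-\delta),\,y[p,q)\big)\ge|C|-\lambda/8 .
\]

Let $K=[p,p'+\delta)$, so that $|K|=|C|+|Z|+\delta$. The two parts of $K$ outside $Z$ lie in clean intervals, so $S_z(K)\le S_z(Z)+4\xi$ by \eqref{eq:clean}. Adding the two displayed bounds yields
\[
g(K)\ge2\,\lcs(x[K],y[K])-|K|-S_z(K)\ge\frac\lambda2-\frac\lambda{32}-\frac\lambda8-17\xi>G .
\]
This is a contradiction, because $K\subseteq U$.
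\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
By Lemmas~\ref{lem:clean} and~\ref{lem:slack}, we can label each $W_i$ ``left'' or ``right'' so that it contains a left-slack or a right-slack interval, respectively. By Lemma~\ref{lem:valley}, ``right'' is never directly followed by ``left''. So, for some $k\in\{0,\dots,m\}$, the first $k$ labels are ``left'' and the others are ``right''.

Suppose that $1<i<m$ and $s_3(W_i)\le-\lambda/4$. By Lemma~\ref{lem:negative}, $W_{i-1}$ is labelled ``left'' and $W_{i+1}$ is labelled ``right''. Hence $i\in\{k,k+1\}$. Together with $i=1$ and $i=m$, this leaves at most four indices.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:global}

We now add up Proposition~\ref{prop:four} over all scales.

\begin{lemma}\label{lem:global}
If $n$ is a power of two, then $\max\{h([0,n)),\,g([0,n))\}>2^{-370}n$.
\end{lemma}

\begin{proof}
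Put $\varepsilon=2^{-370}$, and suppose that both quantities are at most $\varepsilon n$. By Lemma~\ref{lem:basic}(c), $|S_k(I)|\le6\varepsilon n$ for all $k$ and all intervals $I$.

Consider the tree of dyadic intervals, in which an interval at depth $j$ has length $2^{-j}n$. For a dyadic interval $A$, let $A^+$ be the union of $A$ and its at most two neighbors of the same length. Call $A$ \emph{active} if
\begin{equation}\label{eq:active}
h(A)<\eta|A|\qquad\text{and}\qquad g(A^+)\le2^{-359}|A| ,
\end{equation}
and the same holds for all ancestors of $A$. The root is active. No single position is active, since its bias is $1$. Call $A$ \emph{terminal} if its parent is active and $A$ is not. The terminal intervals partition $[0,n)$, and we sort them into three types.
\begin{description}
\item[Type 1:] $g(A^+)>2^{-359}|A|$.
\item[Type 2:] $A$ is not of type 1, and $s_3(A)\le-\eta|A|/4$.
\item[Type 3:] all others. These satisfy $h(A)\ge\eta|A|$ and $s_3(A)>-\eta|A|/4$.
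\end{description}
Let $L_1,L_2,L_3$ be the total lengths of the intervals of each type.

\emph{Bounding $L_1$.} From the intervals $A^+$ with $A$ of type 1, choose a minimal subfamily with the same union. List its members by left endpoint. By minimality, those in odd places are pairwise disjoint, and so are those in even places. Hence their surpluses add up to at most $2\varepsilon n$. Since $|A^+|\le3|A|$,
\[
L_1\le3\cdot2^{359}\cdot2\varepsilon n\le n/256 .
\]

\emph{Bounding $L_2$.} No interval of type 2 has depth less than $9$, because $6\varepsilon n<2^{-10}\eta n$. Fix a depth $j$ with $9\le j\le\log n$, and put $w=2^{-j}n$ and $\lambda=\eta w$. Let $\Omega_j$ be the union of the active intervals at depth $j-9$. It contains every terminal interval of depth $j$.

Let $t_j$ be the number of terminal intervals of depth at most $j-9$. These intervals make up the complement of $\Omega_j$. So $\Omega_j$ is a union of at most $1+t_j$ maximal intervals.

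Take one of these maximal intervals and cut it into dyadic intervals $W_1,\dots,W_m$ of length $w$. Each $W_i$ lies in an active interval $A$ of length $2^9w$, and its neighbors lie in $A^+$. By \eqref{eq:active}, $g(A^+)\le2^{-350}w$. By Lemma~\ref{lem:basic}(c),
\[
h(W_i)\le2^9\lambda+5\cdot2^{-350}w\le2^{10}\lambda .
\]
So Proposition~\ref{prop:four} applies, and at most four of the $W_i$ have type 2.

Thus there are at most $4(1+t_j)$ intervals of type 2 at depth $j$. A terminal interval $A$ of depth $d$ is counted in $t_j$ only if $j\ge d+9$, and $\sum_{j\ge d+9}2^{-j}n=2^{-8}|A|$. Therefore
\[
L_2\le\sum_{j\ge9}4(1+t_j)2^{-j}n\le\frac n{64}+\sum_{A\text{ terminal}}\frac{|A|}{64}=\frac n{32}.
\]

\emph{The contradiction.} Put $\Sigma(I)=S_1(I)+S_2(I)+S_3(I)$. This function is additive. If $A$ has type 3, then
\[
\Sigma(A)\ge h(A)+2s_3(A)\ge\eta|A|/2 .
\]
Every terminal interval $A$ has an active parent. So Lemma~\ref{lem:basic}(c) gives $|S_k(A)|\le3\eta|A|$ for all $k$, and hence $\Sigma(A)\ge-9\eta|A|$. Since $L_1+L_2\le9n/256$,
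\[
\Sigma([0,n))\ge\frac\eta2L_3-9\eta(L_1+L_2)\ge\Big(\frac{247}{512}-\frac{81}{256}\Big)\eta n>\frac{\eta n}{8}.
\]
But $\Sigma([0,n))\le3h([0,n))\le3\varepsilon n<\eta n/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Map $0$ to $+1$ and $1$ to $-1$. Then $x,y,z$ become strings $x_1,x_2,x_3$ as in Section~\ref{sec:prelim}. A string of weight $k$ gets sum $n-2k$. So $h([0,n))\le2^{-374}n$, and
\[
g([0,n))=2\big(\lcs(x,y)+\lcs(x,z)+\lcs(y,z)\big)-2\big(3n-\wt(x)-\wt(y)-\wt(z)\big).
\]
If the theorem fails, then $g([0,n))\le2^{-374}n$ as well.

Let $n'$ be the power of two with $n/2<n'\le n$. The prefix $[0,n')$ has surplus at most $2^{-374}n$. By Lemma~\ref{lem:basic}(c), it has bias at most $6\cdot2^{-374}n$. Both bounds are less than $2^{-370}n'$, which contradicts Lemma~\ref{lem:global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that every two distinct codewords have an LCS of length at most $(1/2+\alpha)n$. Comparing with $0^n$ shows that every nonzero codeword has weight at least $(1/2-\alpha)n$. At most one codeword has weight greater than $(1/2+\alpha)n$, since two such codewords would share a longer subsequence of $1$'s.

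As $\dim\C\ge3$, there is a two-dimensional subspace $\{0,x,y,z\}$ of $\C$ that avoids this codeword, if it exists. Apply Theorem~\ref{thm:three}, noting that $2^{-375}=32\alpha$. We get
\[
\lcs(x,y)+\lcs(x,z)+\lcs(y,z)>3n-3\Big(\frac12+\alpha\Big)n+32\alpha n>3\Big(\frac12+\alpha\Big)n ,
\]
a contradiction.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that a binary linear code correcting nearly a $1/2$ fraction of insdel errors has at most four codewords, as conjectured in \cite{CJLWZ23}. Several questions remain.

The first is the best value of $\alpha$, both in dimension $3$ and for large constant dimension. The second, also raised in \cite{CJLWZ23}, is the largest fraction of errors that binary linear codes of positive rate can correct. We do not determine it, and we do not know whether it is smaller than the threshold for general codes. The third is whether Theorem~\ref{thm:main} extends to affine subspaces of constant dimension, or to linear codes over $\F_q$ with $1/q$ in place of $1/2$. Our proof relies on Lemma~\ref{lem:basic}, and both extensions would need a replacement for it.

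\end{document}
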